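\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage{algorithm,algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Polynomial-Time Approximation Scheme for the Minimum Weight $(k,m)$-CDS Problem in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wireless sensor network can keep routing after node failures if its backbone is a $k$-connected $m$-fold dominating set, or $(k,m)$-CDS. For fixed $m\geq k$, the lightest such set in a unit disk graph was known to be approximable within a constant that grows with $k$. We give a deterministic polynomial-time approximation scheme for all fixed $m\geq k\geq 1$ and arbitrary nonnegative node weights. For $k\geq 2$, no such scheme was known even with unit weights. We also show that some relation between $m$ and $k$ is necessary: for fixed $k\geq 17$ and $m\leq k-5$, the problem has no constant approximation in unit disk graphs unless $\mathrm{P}=\mathrm{NP}$.
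\end{abstract}

\section{Introduction}

The sensors of a wireless network communicate by relaying messages for one another. To save energy, the relaying is left to a subset of them, called the virtual backbone. Each sensor must be able to reach the backbone, and the backbone must be connected. In graph terms, it is a \emph{connected dominating set} (CDS).

Sensors fail, so a backbone needs redundancy. The standard requirement is that it induce a $k$-connected subgraph and that every other node have at least $m$ neighbors in it. Such a set is a \emph{$(k,m)$-CDS}. Sensors also differ in how costly they are to use. This leads to the \emph{minimum weight $k$-connected $m$-fold dominating set problem}, written $(k,m)$-MWCDS.

When all sensors have the same range, the network is a \emph{unit disk graph}: its nodes are points of the plane, and two nodes are adjacent when their distance is at most one. The problem is NP-hard on these graphs already for $k=m=1$ and unit weights \cite{Clark}. The strongest performance ratio one can hope for is therefore $1+\eps$ for every fixed $\eps>0$, that is, a polynomial-time approximation scheme (PTAS). This paper gives a PTAS for all fixed $m\geq k$.

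\subsection{Related Work}

For the unweighted CDS problem in unit disk graphs, Cheng {\it et al.} \cite{Cheng} found a PTAS. With weights, the first constant ratio is due to Amb\"uhl {\it et al.} \cite{Ambuhl}. Li and Jin \cite{LiJin} obtained a PTAS for weighted domination without connectivity, and deduced the ratio $4.475$ for weighted CDS. For weighted disk cover with larger demands, Bansal and Pruhs \cite{Bansal} gave a constant ratio.

Fault-tolerant backbones were proposed by Dai and Wu \cite{Dai}. Constant ratios for unit weights followed for $k=2$ \cite{Shang} and $k=3$ \cite{Wang}. Shi, Zhang and Du \cite{Shi} and, independently, Fukunaga \cite{Fukunaga} reached a constant ratio for all fixed $m\geq k$ with weights. Their ratios are $O(k^3\log k)$ and $O(k^2\log k)$, respectively. Nutov improved these to $O(k\log k)$ \cite{Nutov1} and then to $\min\{m^2/(m-k+1)^2,k^{2/3}\}\cdot O(\log^2k)$ \cite{Nutov2}. These algorithms first choose a dominating set and then connect it, and each of the two steps is charged to the whole optimum.

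More schemes are known in planar graphs. Cohen-Addad {\it et al.} \cite{Cohen} gave one for weighted CDS, and Berger and Grigni \cite{Berger} for weighted $2$-edge-connected spanning subgraphs. Neuwohner, Traub and Zenklusen \cite{Neuwohner} treated $k$-connected spanning subgraphs when edge costs have bounded ratio. Le \cite{Le} obtained schemes for several tree and tour problems through embeddings into graphs of logarithmic treewidth. In unit disk graphs, Kisfaludi-Bak and Marx \cite{KBM} gave schemes for Steiner tree and subset TSP.

\subsection{Our Contributions}

Our main result is Theorem \ref{th:main}: \emph{for all fixed $m\geq k\geq 1$, the $(k,m)$-MWCDS problem in unit disk graphs has a deterministic PTAS.} The coordinates of the nodes are part of the input. To our knowledge, no PTAS was known for any $k\geq 2$, even with unit weights. As a corollary we get a PTAS for the node-weighted $k$-connected Steiner network problem used in \cite{Shi}, for which its authors asked for a better algorithm. Theorem \ref{th:hard} complements this: \emph{for fixed $k\geq 17$ and $m\leq k-5$, the problem is at least as hard to approximate as set cover.}

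The scheme has three parts.
\begin{enumerate}
\item We compute polynomially many candidates for the part of a near-optimal solution in each small square. This part can have unboundedly many nodes, so the step needs a PTAS for weighted multi-cover by unit disks.
\item We fix a light tree and enforce $k$-connectivity only across cuts that break the tree in a constant number of places. All other cuts can be repaired afterwards at an $\eps$ fraction of the optimal cost.
\item We solve the relaxed problem by recursion on overlapping regions. A region interacts with the rest of the graph through $O(\log n)$ bits, so the dynamic program has polynomial size.
\end{enumerate}

Several ingredients come from earlier work. We use the shifting technique of \cite{Hochbaum}. Simplifying a disk cover instance with constantly many disks is an idea of \cite{LiJin}, and sweeping several strips together is an idea of \cite{Erlebach}. Raising connectivity by paths with two inner nodes appears in \cite{Shang,Fukunaga}. Separators made of logarithmically many connected parts of an approximate solution appear in \cite{Cohen}, and overlapping regions are used for higher connectivity in \cite{Neuwohner}. Le \cite{Le} makes logarithmic separators independent of the unknown optimum by a minimax argument, and Lemmas \ref{lem:decomp} and \ref{lem:mwu} have the same outline. Recording local information on a contraction of bounded degree is borrowed from the theory of twin-width \cite{Bonnet}.

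Section \ref{sec:ptas} gives the scheme and its analysis. Section \ref{sec:hard} proves the hardness result, and Section \ref{sec:end} lists open questions.

\section{Approximation Scheme for $(k,m)$-MWCDS}\label{sec:ptas}

\begin{definition}[$(k,m)$-CDS]
Let $G=(V,E)$ have nonnegative node weights $c$. A set $D\subseteq V$ is \emph{$m$-fold dominating} if each node outside $D$ has at least $m$ neighbors in $D$. It is \emph{$k$-connected} if $|D|>k$ and $G[D\setminus S]$ is connected whenever $|S|<k$. A $(k,m)$-CDS is a set with both properties. The least weight of a $(k,m)$-CDS is denoted by $\opt$.
\end{definition}

In this section $m\geq k\geq 1$ and a rational $\eps\in(0,1)$ are fixed, and a \emph{constant} depends only on $k,m,\eps$. The $n$ nodes are distinct rational points. Coinciding nodes can be separated without changing $G$, by shrinking the configuration slightly and then perturbing it. We use the following standard fact.

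\begin{lemma}[\cite{Bondy}]\label{lem:expand}
If $D$ is $k$-connected and $v$ has at least $k$ neighbors in $D$, then $D\cup\{v\}$ is $k$-connected.
\end{lemma}

Thus every superset of a $(k,m)$-CDS is a $(k,m)$-CDS. We assume that $G$ is $k$-connected, since otherwise there is no solution.

A \emph{cell} is a half-open square of the grid with side $1/2$. The nodes of a cell form a clique. For a positive integer $g$, called the \emph{margin}, put $\ell=\lceil 5g/\eps\rceil$. Each of the $\ell^2$ integer shifts of the grid with side $\ell$ divides the plane into half-open \emph{blocks}. Let $B^+$ be block $B$ enlarged by $g$ on each side. For each shift, a cell lies in at most four enlarged blocks. On average over the shifts it lies in $(1+2g/\ell)^2\leq1+\eps$ of them. So for every $D\subseteq V$, some shift satisfies
\begin{equation}\label{eq:shift}
\sum_B c(D\cap B^+)\leq(1+\eps)c(D).
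\end{equation}

Subsections \ref{sub:cover} and \ref{sub:lists} compute the candidates. Subsections \ref{sub:weak} and \ref{sub:patterns} introduce the relaxation and show that it is local. Subsection \ref{sub:decomp} builds the recursive decomposition, and Subsection \ref{sub:alg} gives the algorithm.

\subsection{Weighted Multi-Cover in a Bounded Region}\label{sub:cover}

A \emph{multi-cover instance} consists of weighted \emph{centers} and of \emph{clients}, at most $n$ points in all, in a square of constant side. A center \emph{covers} the clients within distance one. Each client has a demand of at most $m$. A set of centers is \emph{feasible} if it covers each client at least as often as demanded. We first reduce the problem to instances where all covering takes place in nearly one direction, and then solve those by a sweep.

Put $\alpha=\pi/\lceil100/\eps\rceil$ and fix a positive rational $\delta\leq\alpha^2$. Divide the square into constantly many \emph{tiles} of side $\delta/2$. Let $u_{IJ}$ be the vector from the midpoint of tile $I$ to the midpoint of tile $J$. Then $\|p-z-u_{IJ}\|\leq\delta$ for $z\in I$ and $p\in J$. Hence, for $z\in I$ and $p,q\in J$,
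\begin{equation}\label{eq:closer}
\|q-z\|^2-\|p-z\|^2=2\ip{q-p}{\tfrac{p+q}2-z}\leq2\ip{q-p}{u_{IJ}}+2\delta\|q-p\|.
\end{equation}

Call a vector \emph{critical} if its length is in $[1-\delta,1+\delta]$. Directions are taken modulo $\pi$. Two vectors are \emph{transversal} if both are critical and their directions differ by more than $4\delta$. For transversal $u,u'$ and any $v\neq0$,
\begin{equation}\label{eq:cone}
\ip{v}{u+u'}\leq0\quad\Longrightarrow\quad\min\{\ip vu,\ip v{u'}\}<-\delta\|v\|.
\end{equation}
Otherwise both products would have absolute value at most $\delta\|v\|$, and both directions would be within $2\delta$ of the perpendicular to $v$.

Given a set $Y_0$ of centers, a client is \emph{open} if $Y_0$ does not meet its demand. The missing amount is its \emph{residual demand}.

\begin{lemma}\label{lem:axes}
One can list in polynomial time pairs $(Y_0,\theta)$, where $Y_0$ is a set of centers and $\theta$ assigns a direction to each open client, with the following property. For every feasible $Y$ there is a listed pair with $Y_0\subseteq Y$ for which each open client can be given \emph{servers} in $Y\setminus Y_0$ that cover it, meet its residual demand, and satisfy:

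$(a)$ if $z$ serves $p$, then $\|p-z\|\geq1-2\delta$ and the direction of $p-z$ is within $6\delta$ of $\theta(p)$;

$(b)$ if $p$ and $p'$ share a server, then $\theta(p)$ and $\theta(p')$ differ by at most $12\delta$.
\end{lemma}

\begin{proof}
We build a set $Y_0\subseteq Y$ of constant size. Centers of $Y\setminus Y_0$ are \emph{spare}. Start by taking $\min\{m,|Y\cap I|\}$ centers of $Y$ from each tile $I$. From now on, if a spare center in $I$ covers an open client in $J$, then $u_{IJ}$ is critical. Indeed, if $\|u_{IJ}\|<1-\delta$, then the $m$ centers taken from $I$ cover all of $J$.

\emph{Step 1.} Consider tiles $I,I',J$ with $u=u_{IJ}$ and $u'=u_{I'J}$ transversal. Call an open client of $J$ \emph{bad} if it is covered by spare centers from both $I$ and $I'$. Choose a bad client $p$ maximizing $\ip p{u+u'}$, and move two spare centers $z\in I$, $z'\in I'$ covering $p$ into $Y_0$. By \eqref{eq:cone} and \eqref{eq:closer}, every other bad client is closer than $p$ to $z$ or to $z'$. So every bad client gains a covering center in $Y_0$. No client becomes bad, so after $m$ repetitions none is left. Doing this for all triples of tiles gives:

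$(\ast)$ if spare centers in $I$ and $I'$ cover the same open client of $J$, then $u_{IJ}$ and $u_{I'J}$ are not transversal.

\emph{Step 2.} Serve each open client by its nearest spare centers, as many as its residual demand. Consider tiles $I,J,J'$ with $u=u_{IJ}$ and $u'=u_{IJ'}$ transversal, and the centers of $I$ that serve clients in both $J$ and $J'$. Let $z$ minimize $\ip z{u+u'}$ among them, and let $z$ serve $p\in J$ and $p'\in J'$. For any other such center $z'$, apply \eqref{eq:cone} to $v=z-z'$, and \eqref{eq:closer} with the tiles exchanged. This shows that $z'$ is strictly closer than $z$ to $p$ or to $p'$. So there are at most $2m-1$ such centers. Move them into $Y_0$, for all triples at once. Property $(\ast)$ persists, the remaining servers meet the residual demands, and:

$(\ast\ast)$ if a spare center in $I$ serves clients in $J$ and $J'$, then $u_{IJ}$ and $u_{IJ'}$ are not transversal.

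\emph{Step 3.} Let $u=u_{IJ}$ and $u'=u_{I'J}$ be transversal. Let $p,p'\in J$ be open clients covered by spare centers $z\in I$ and $z'\in I'$, respectively. By $(\ast)$, $z$ does not cover $p'$ and $z'$ does not cover $p$. For $v=p'-p$, inequality \eqref{eq:closer} shows that $\ip vu$ and $\ip v{-u'}$ are at least $-\delta\|v\|$. By \eqref{eq:cone} for $u$ and $-u'$, we get $\ip v{u-u'}>0$. Hence some line perpendicular to $u-u'$ splits the clients of $J$ into an $I$-side containing all such $p$ and an $I'$-side containing all such $p'$. Fix such a split for each $J$ and each such unordered pair $\{I,I'\}$.

Call $I$ \emph{eligible} for an open client $p\in J$ if $u_{IJ}$ is critical and $p$ is on the $I$-side of every split of $J$ involving $I$. The tile of each server of $p$ is eligible, and no two eligible tiles have transversal vectors. Let $\theta(p)$ be the direction of $u_{IJ}$ for the first eligible $I$. If $z\in I'$ serves $p$, then the direction of $u_{I'J}$ is within $4\delta$ of $\theta(p)$ and within $2\delta$ of that of $p-z$. This gives $(a)$, and with $(\ast\ast)$ it gives $(b)$.

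The pair $(Y_0,\theta)$ is determined by constantly many centers and splits, each with at most $n+1$ possibilities. We list all of them.
\end{proof}

In the next lemma, \emph{level $j$} consists of the clients with ordinate in $[j,j+\frac14)$, and \emph{row $j$} consists of the centers with ordinate in $[j-\frac14,j+\frac12)$, for an integer $j$.

\begin{lemma}\label{lem:sweep}
Suppose that every client is in some level, and that a set $Y$ meets the demands of each level $j$ using only rows $j-1$ and $j+1$. Then, without knowing $Y$, one can find a feasible set of weight at most $c(Y)$ in polynomial time.
\end{lemma}

\begin{proof}
Sort each level by abscissa. A \emph{schedule} maintains a processed prefix of each level and a buffer of centers. It may load a center at the price of its weight, or drop one for free. It may process the next client of a level if the buffer meets that client's demand. Once all clients are processed, the centers ever loaded form a feasible set. If the buffer has constant capacity, a cheapest schedule is a shortest path in a graph of polynomial size. It suffices to show that, with constant capacity, some schedule loads only centers of $Y$, each at most once. We now ignore all other centers.

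Consider a level and the row below it; the row above is symmetric. For a center $z=(x_z,y_z)$ put $f_z(x)=y_z+\sqrt{1-(x-x_z)^2}$, with value $-\infty$ if $|x-x_z|>1$. At abscissa $x$, rank the row by decreasing $f_z(x)$, breaking ties in a fixed order. A client \emph{uses} those of the first $m$ centers at its abscissa that cover it. The centers covering a client come first in its ranking, so the centers it uses in the two rows meet its demand.

Sort the row by abscissa. Suppose that a client at $x$ uses $z$, that a client at $x'\geq x$ uses $z'$, and that $z'$ precedes $z$. Concavity of $\sqrt{1-t^2}$ gives
\[
f_{z'}(x)+f_z(x')\geq f_z(x)+f_{z'}(x').
\]
So $z'$ outranks $z$ at $x$, or $z$ outranks $z'$ at $x'$.

Fix a processed prefix of the level. Let $P$ and $U$ be the centers of the row used by its processed and unprocessed clients, respectively. There cannot be $2m$ members of $U$ that all precede $2m$ members of $P$. For otherwise, fix a corresponding client for each of these $4m$ centers. Each center is outranked by at most $m-1$ others at its own client, which gives $4m^2\leq4m(m-1)$. Cut the row just after the $2m$-th member of $U$, or at its end if $|U|<2m$. Then at most $2m$ members of $U$ lie before the cut and at most $2m$ members of $P$ lie after it. In particular $|P\cap U|\leq4m$.

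The level on the other side of the row gives sets $P',U'$ and a second cut. If the first cut is not after the second, then $|P\cap U'|\leq4m$. Otherwise $|P'\cap U|\leq4m$. Say that the first level \emph{waits for} the second if $|P\cap U'|>4m$. Two levels never wait for each other, and a level that is waited for is unfinished. So following the waiting relation from an unfinished level moves in one direction and ends at an unfinished level that does not wait.

Always process the next client of such a level. The quantity $|P\cap U'|$ grows only when the first level advances, and then by at most $m$. So it never exceeds $5m$. Each row therefore has at most $18m$ centers that have been used and will be used again. Load each center at its first use and drop it after its last. Since there are constantly many rows, constant capacity suffices.
\end{proof}

\begin{lemma}\label{lem:cover}
Multi-cover instances have a polynomial-time $(1+\eps)$-approximation.
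\end{lemma}

\begin{proof}
Let $Y$ be optimal, and take $(Y_0,\theta)$ and the servers from Lemma \ref{lem:axes}. Divide the directions into sectors of angle $\alpha$, with a uniformly random rotation. For each sector containing a value of $\theta$, choose a rational unit vector $e$ within angle $\delta$ of the first such value. If $\theta(p)$ is in this sector and $z$ serves $p$, then
\begin{equation}\label{eq:height}
1\geq|\ip{p-z}{e}|\geq(1-2\delta)\cos(\alpha+7\delta)\geq1-\alpha.
\end{equation}
Choose $\phi\in[0,1)$ uniformly. Divide the open clients of each sector into four classes, according to the quarter of $[0,1)$ that contains the fractional part of $\ip pe+\phi$.

Consider one class with its residual demands and the centers outside $Y_0$. Take $e$ as the vertical direction and translate suitably. By \eqref{eq:height}, the servers of the class satisfy the hypothesis of Lemma \ref{lem:sweep}. Apply that lemma to every class and add $Y_0$. The result is feasible, and it pays for a center $z\in Y\setminus Y_0$ at most once per class in which $z$ serves.

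By $(b)$, the clients of $z$ meet at most two sectors, and they meet two with probability at most $12\delta/\alpha\leq12\alpha$. Within a sector, their values $\ip pe$ lie modulo one in an interval of length $2\alpha$. They therefore meet at most two classes, and two with probability at most $8\alpha$. The expected weight is at most $(1+12\alpha)(1+8\alpha)c(Y)\leq(1+\eps)c(Y)$. The random choices produce only polynomially many divisions. We try all of them for all listed pairs and keep the lightest feasible result.
\end{proof}

\subsection{Candidate Lists for the Cells}\label{sub:lists}

The connectivity of a node set is carried by constantly many nodes per cell. We can thus guess these nodes and leave the others to Lemma \ref{lem:cover}.

\begin{lemma}\label{lem:rep}
In any graph one can select, in polynomial time, at most $2k^2$ edges such that every set $S$ of fewer than $k$ nodes that is disjoint from some edge is disjoint from a selected edge.
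\end{lemma}

\begin{proof}
Take a maximal matching. If it has at least $k$ edges, select $k$ of them. Otherwise select $k$ edges at each matched node, or all its edges if it has fewer. An edge disjoint from $S$ has a matched end $u$. Either this edge is selected, or $k$ edges at $u$ are selected and one of them avoids $S$.
\end{proof}

\begin{lemma}\label{lem:core}
There is a constant $\kappa$ such that every $D\subseteq V$ has a subset $\widetilde D$, its \emph{core}, computable in polynomial time, with the following properties.

$(a)$ Every cell $Q$ satisfies $\min\{m+1,|D\cap Q|\}\leq|\widetilde D\cap Q|\leq\kappa$.

$(b)$ If $|S|<k$ and $G[D\setminus S]$ is connected, then so is $G[\widetilde D\setminus S]$.
\end{lemma}

\begin{proof}
Keep $\min\{m+1,|D\cap Q|\}$ nodes of each cell $Q$. For each pair of cells, apply Lemma \ref{lem:rep} to the edges of $G[D]$ between them and keep the ends of the selected edges. A cell has edges to constantly many other cells, which gives $(a)$. If $|S|<k$, then $D\setminus S$ and $\widetilde D\setminus S$ meet the same cells and have edges between the same pairs of cells. This gives $(b)$.
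\end{proof}

\begin{lemma}\label{lem:lists}
One can compute in polynomial time a list $\mathcal L_Q$ of subsets of $V\cap Q$ for each nonempty cell $Q$, such that some $(k,m)$-CDS $D^\circ$ of weight at most $(1+\eps)^2\opt$ has $D^\circ\cap Q\in\mathcal L_Q$ for all $Q$.
\end{lemma}

\begin{proof}
Use margin one. Consider each shift, each block $B$ with $V\cap B\neq\emptyset$, and each $X\subseteq V\cap B^+$ with at most $\kappa$ nodes per cell. Call a cell \emph{full} if it has more than $m$ nodes of $X$. Form a multi-cover instance whose centers are the nodes outside $X$ in full cells. Its clients are the nodes of $B$ outside $X$ in the other cells. A client with $i$ neighbors in $X$ has demand $\max\{0,m-i\}$. If the instance is feasible, solve it by Lemma \ref{lem:cover} and record the union of the result with $X$. Let $\mathcal L_Q$ consist of the intersections of $Q$ with all unions of at most four recorded sets.

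Let $D$ be an optimal $(k,m)$-CDS and take a shift satisfying \eqref{eq:shift}. For each $B$ choose $X=\widetilde D\cap B^+$. In the cells of $B^+$ that are not full, $X$ agrees with $D$. So no client is in $D$, and $(D\cap B^+)\setminus X$ is a feasible set of centers. The recorded set thus has weight at most $(1+\eps)c(D\cap B^+)$.

Let $D^\circ$ be the union of these recorded sets. It has the required weight and intersections. It is $m$-fold dominating, because a node outside it is either a client or lies in a full cell. It contains $\widetilde D$, which is $k$-connected by Lemma \ref{lem:core}. Each of its other nodes lies in a full cell, so Lemma \ref{lem:expand} shows that $D^\circ$ is $k$-connected.
\end{proof}

\subsection{A Relaxation of $k$-Connectivity}\label{sub:weak}

Weighted CDS has a constant approximation in unit disk graphs \cite{Ambuhl}. So we can compute a CDS $A$ with $c(A)\leq C_A\opt$ for a constant $C_A$. Let $A_0$ be the core of $A$, and call its nodes \emph{anchors}. There is an integer constant $\beta$ such that a closed disk of radius $t\geq1$ contains at most $\beta t^2$ anchors.

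Let $T$ be a Euclidean minimum spanning tree of $A_0$. Its degrees are at most six. Since $G[A_0]$ is connected, $T$ is a subgraph of $G$. Extend $T$ to a spanning tree $T^+$ of $G$ as follows. Attach each node of $A\setminus A_0$ to an anchor in its cell, and attach each node of $V\setminus A$ as a leaf to a neighbor in $A$. The component of $T^+-E(T)$ containing an anchor $a$ is its \emph{cluster} $V(a)$. It lies within distance two of $a$. For $U\subseteq A_0$, put $V(U)=\bigcup_{a\in U}V(a)$.

\begin{definition}[Labeling]
A \emph{labeling} of $U\subseteq A_0$ consists of a coloring $\chi:V(U)\to\{0,1\}$, disjoint sets $S,W\subseteq V(U)$, and a set $F\subseteq U$. Its \emph{type} is
\[
\big(|S|,\ |F|,\ |W\cap\chi^{-1}(0)|,\ |W\cap\chi^{-1}(1)|\big).
\]
For $D\subseteq V$, the labeling is \emph{$D$-consistent} if the following edges of $G[V(U)]$ are monochromatic:

(i) the edges with both ends in $(D\cup W)\setminus S$;

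(ii) the edges of $T^+$ with no end in $V(F)$.
\end{definition}

A labeling describes a cut. The set $S$ is deleted, $W$ shows that both sides are nonempty, and $F$ lists the clusters where the cut may break the tree. Let $L$ be the constant chosen in Lemma \ref{lem:repair} below.

\begin{definition}[Weak $k$-connectivity]
A set $D$ is \emph{weakly $k$-connected} if no $D$-consistent labeling of $A_0$ has type $(i,j,1,1)$ with $i<k$ and $j\leq L$.
\end{definition}

This property passes to supersets. Every $(k,m)$-CDS $D$ has it, since $(D\cup W)\setminus S$ is connected when $|S|<k$. To prove an approximate converse we use the following theorem on intersecting families.

\begin{lemma}[\cite{FrankTardos,Frank}]\label{lem:frank}
Let $\mathcal F$ be a family of pairs $(X,Y)$ of disjoint nonempty node sets of a digraph. Suppose that whenever $(X,Y),(X',Y')\in\mathcal F$ and $X\cap X'\neq\emptyset$, both $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$ are in $\mathcal F$. Then the nonnegative arc vectors that put total value at least one on the arcs from $Y$ to $X$, for each $(X,Y)\in\mathcal F$, form an integral polyhedron.
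\end{lemma}

\begin{lemma}\label{lem:repair}
For a suitable constant $L$, every weakly $k$-connected $m$-fold dominating set $D$ with $|D|>k$ can be extended in polynomial time to a $(k,m)$-CDS of weight at most $c(D)+\eps\,\opt$.
\end{lemma}

\begin{proof}
We enlarge $D$ in rounds $j=0,\ldots,k-1$. At the start of round $j$, deleting fewer than $j$ nodes leaves $G[D]$ connected. A \emph{cut} is a partition $(X,S,Y)$ of $D$ with $|S|=j$, with $X,Y\neq\emptyset$, and with no edge between $X$ and $Y$.

A \emph{link} is a pair of nodes of $D$ in different cells that are joined by a path with one or two inner nodes, all in $A\setminus D$. Fix one such path, and let the weight of its inner nodes be the cost of the link. For each pair of cells, select links between them by Lemma \ref{lem:rep}. An inner node is within distance two of both ends of its path. So the selected links cost at most $C_0c(A)$ in total, where $C_0$ depends only on $k$. Put
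\[
M=\lceil2k^2C_0C_A/\eps\rceil,\qquad L=k+16\beta M.
\]

{\bf Claim.} For each cut $(X,S,Y)$, at least $M$ selected links join $X$ to $Y$.

Color $X\cup S$ with $0$ and $Y$ with $1$. A node of $A\setminus D$ has $m>|S|$ or more neighbors in $D$; give it the color of one in $X\cup Y$. Give each node outside $A\cup D$ the color of its only neighbor in $T^+$. Let $W$ consist of one node of $X$ and one of $Y$. Let $F$ consist of the anchors whose clusters contain the $0$-colored end of a bichromatic edge of $T^+$. This labeling is $D$-consistent, so $|F|>L$.

Let $uv$ be a bichromatic edge of $T^+$ with $\chi(u)=0$ and $u\notin S$. Then $u\in X$, or $u\in A\setminus D$ has a neighbor in $X$. The same holds for $v$ and $Y$. So there is a link $xy$ with $x\in X$, $y\in Y$ and $\|u-x\|\leq1$. Some selected link $x'y'$ between the same cells avoids $S$. Cells are cliques, so $x'\in X$ and $y'\in Y$. The anchor of $u$ is within distance four of $x'$. If fewer than $M$ selected links joined $X$ to $Y$, we would have $|F|\leq|S|+16\beta M\leq L$. The claim follows.

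Choose $j+1$ roots in $D$. For a root $v$, let $\mathcal F_v$ consist of the pairs $(X,Y)$ from cuts with $v\in Y$. Take two members with $X\cap X'\neq\emptyset$. Each of the two pairs formed in Lemma \ref{lem:frank} has nonempty sides with no edge between them, so it omits at least $j$ nodes of $D$. The two omitted sets have sizes summing to $2j$. Hence both pairs are in $\mathcal F_v$, and the lemma applies.

Replace each selected link by two opposite arcs, each with the cost of the link. By the claim, the value $1/M$ on every arc is feasible. So some set of links of cost at most $2C_0c(A)/M\leq\eps\,\opt/k^2$ crosses all of $\mathcal F_v$. It can be found by linear programming, since separation amounts to a minimum cut computation for each $S$. For each root, add the inner nodes of these links to $D$. Every cut has a root outside $S$, so every cut is crossed.

Now delete at most $j$ nodes of the enlarged set. If fewer than $j$ old nodes are deleted, the old nodes stay connected. Otherwise all new nodes survive, and the added paths connect the surviving old nodes. Each new node keeps an old neighbor. This completes the round. Over all rounds there are at most $k^2$ roots, which gives the weight bound.
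\end{proof}

\subsection{Pieces and Patterns}\label{sub:patterns}

Put $r=k+L+1$. A \emph{piece} is the node set of a subtree of $T$. A \emph{family} is a set of disjoint pieces. A family $\cQ$ \emph{refines} $\cP$ if they have the same union and each piece of $\cQ$ lies in a piece of $\cP$. Two pieces $P,P'$ \emph{touch} if $G$ has an edge between $V(P)$ and $V(P')$.

A piece $P$ is \emph{plain} in a labeling if $V(P)$ is monochromatic and disjoint from $S\cup W\cup F$. In a consistent labeling, the second condition implies the first by (ii).

\begin{definition}[Pattern]
A \emph{pattern} of a family $\cP$ consists of a subfamily whose touching graph is connected with radius at most $r$, a color $0$ or $1$ for some of its pieces, and a type whose entries sum to at most $r$. The union of the subfamily is the \emph{support}. A labeling of the support \emph{realizes} the pattern if it has the given type and each colored piece is plain with the given color. A set $D$ \emph{excludes} the pattern if no $D$-consistent labeling realizes it.
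\end{definition}

Whether $D$ excludes a pattern with support $U$ depends only on $D\cap V(U)$, and exclusion passes to supersets. It can be tested in polynomial time. Indeed, after enumerating $S,W,F$ and the colors of $W$, only equality constraints and prescribed colors remain. Weak $k$-connectivity says that certain patterns of the family $\{A_0\}$ are excluded.

\begin{lemma}\label{lem:transfer}
Let $\cQ$ refine $\cP$, and let $\pi$ be a pattern of $\cP$ with support $U$. Suppose that every pattern of $\cQ$ with support inside $U$ that is excluded by $D$ is also excluded by $D'$. If $D$ excludes $\pi$, then so does $D'$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a $D'$-consistent labeling realizing $\pi$. We construct a $D$-consistent one. Consider only the pieces of $\cQ$ inside $U$. At most $r$ of them are not plain. Let $\mathcal K_1,\mathcal K_2,\ldots$ be the components of the touching graph of these non-plain pieces.

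Define a pattern $\pi_i$ on $\mathcal K_i$ together with the plain pieces touching it. The plain pieces get their colors from $\lambda$, and the type is that of the restriction of $\lambda$. The radius is at most $r$. Since $D'$ does not exclude $\pi_i$, neither does $D$. Let $\lambda_i$ be a $D$-consistent realization of $\pi_i$. For all $i$, replace $\lambda$ by $\lambda_i$ on the pieces of $\mathcal K_i$. The total type and the plain pieces are unchanged, so the new labeling realizes $\pi$.

It remains to check (i) and (ii) for $D$. An edge with an end in $\mathcal K_i$ lies in the support of $\pi_i$, where the new labeling equals $\lambda_i$. An edge within a plain piece is monochromatic. Finally, two touching plain pieces, with their colors and type zero, form a pattern that $D'$ does not exclude. So $D$ does not exclude it either. This pattern has only one realization, and thus the edges between the two pieces satisfy the conditions.
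\end{proof}

We can now reduce the polynomial lists of Lemma \ref{lem:lists} to constant size.

\begin{lemma}\label{lem:options}
There is a constant $\rho\geq5$ for which one can compute, in polynomial time, constantly many \emph{option systems}. Each gives every anchor $a$ a nonempty collection of constantly many node sets, its \emph{options}, such that:

$(a)$ the options of $a$ meet only clusters of anchors within distance $\rho$ of $a$;

$(b)$ a set containing an option of each anchor is $m$-fold dominating.

\noindent In one of the systems, one can choose an option $X_a^*$ of each anchor $a$ so that $D^*=\bigcup_aX^*_a$ is weakly $k$-connected and $\sum_ac(X_a^*)\leq(1+\eps)^3\opt$.
\end{lemma}

\begin{proof}
Call the patterns of the family $\{\{a\}:a\in A_0\}$ \emph{elementary}. Touching singletons are at distance at most five. So if $U$ is the support of an elementary pattern, $V(U)$ has diameter at most $g=10r+4$. We build one system for each shift with margin $g$, using the blocks that meet $V$.

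A \emph{candidate} for block $B$ is a union $X$ of one member of $\mathcal L_Q$ for each nonempty cell $Q\subseteq B^+$, such that each node of $B$ is in $X$ or has $m$ neighbors in $X$. There are polynomially many candidates, and $D^\circ\cap B^+$ is one. The \emph{signature} of a candidate is the set of elementary patterns with $V(U)\subseteq B^+$ that it excludes. There are constantly many signatures. Keep a lightest candidate for each signature that occurs.

Assign each block to an anchor whose cluster meets it. An anchor receives constantly many blocks. Its options are the unions of one kept candidate from each of its blocks; an anchor with no block has the single option $\emptyset$. Then $(b)$ holds, and $(a)$ holds with $\rho=2(\ell+2g)+4$.

Take a shift satisfying \eqref{eq:shift} for $D^\circ$. In each block choose the kept candidate with the signature of $D^\circ\cap B^+$. This gives options with the stated weight bound. For every elementary pattern, $V(U)$ lies in some $B^+$. So $D^*$ excludes all elementary patterns that $D^\circ$ excludes. By Lemma \ref{lem:transfer} with $\cP=\{A_0\}$, the set $D^*$ is weakly $k$-connected.
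\end{proof}

\subsection{Decomposition into Overlapping Regions}\label{sub:decomp}

Two pieces are \emph{near} if they contain anchors at distance at most $\rho$. Touching pieces are near. Let $\Gamma(\cP)$ be the graph on a family $\cP$ in which near pieces are adjacent.

\begin{lemma}\label{lem:geometry}
There are constants $\sigma$ and $b$ such that for every family $\cP$:

$(a)$ $\Gamma(\cP)$ has at most $\sigma|\cP|$ edges;

$(b)$ $\Gamma(\cP)$ has a planar spanning subgraph $\Gamma_0(\cP)$, computable in polynomial time, in which near pieces are at distance at most $b$.
\end{lemma}

\begin{proof}
The \emph{Gabriel graph} of $R\subseteq A_0$ joins $u,v\in R$ if the closed disk with diameter $uv$ contains no other point of $R$. It is planar, because the quadrilateral spanned by two crossing segments has an angle of at least $\pi/2$. Any other point $z$ of the disk satisfies
\begin{equation}\label{eq:gabriel}
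\|u-z\|^2+\|z-v\|^2\leq\|u-v\|^2.
\end{equation}
By the minimality of $T$, the Gabriel graph therefore contains $T[R]$. If $R$ is the union of a family, contracting its pieces in the Gabriel graph gives a planar graph.

For $(a)$ we use sampling as in \cite{Clarkson}. For each near pair of pieces, take a closest pair $u,v$ of anchors, one from each. By \eqref{eq:gabriel}, the disk with diameter $uv$ contains no other anchor of these two pieces. It meets at most $\beta\rho^2$ pieces. Keep each piece independently with probability $1/2$. With probability at least $2^{-\beta\rho^2}$, the pair $uv$ is a Gabriel edge of the kept anchors. By planarity this happens for at most $3|\cP|$ pairs of pieces at once. So $\sigma=3\cdot2^{\beta\rho^2}$ works.

For $(b)$, take the Gabriel edges of $\bigcup\cP$ of length at most $\rho$ and contract the pieces. By \eqref{eq:gabriel} and induction on distance, any two anchors $u,v$ of $\bigcup\cP$ are joined by a Gabriel path whose squared edge lengths sum to at most $\|u-v\|^2$. No unit disk contains $\beta+1$ anchors. So any $\beta$ consecutive edges have total length more than one, and their squared lengths sum to more than $1/\beta$. If $\|u-v\|\leq\rho$, the path thus has at most $b=\beta(\beta\rho^2+1)$ edges, each of length at most $\rho$.
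\end{proof}

Put $\Delta=112\sigma$. A family is \emph{sparse} if $\Gamma(\cP)$ has maximum degree at most $\Delta$. Every family of singletons is sparse. A sparse family $\cP$ has $O(|\cP|)$ patterns.

\begin{lemma}\label{lem:merge}
Consider a sparse family with union $R$, and nonnegative weights $\psi$ on $R$. Let $T'$ be a spanning subforest of $T[R]$ with $p$ components, such that each piece is connected in $T'$ and at most six edges of $T'$ leave it. By merging pieces along edges of $T'$, one can obtain in polynomial time a family with the same properties and at most $4p+56\psi(R)$ pieces, in which each newly formed piece has $\psi$-weight at most one.
\end{lemma}

\begin{proof}
Merge two pieces joined by an edge of $T'$ as long as all the conditions can be kept. A merge never increases the number of pieces near a third piece. Suppose that $q$ pieces remain at the end. Call a piece \emph{large} if it is near more than $\Delta/2$ pieces or has weight more than $1/2$. By Lemma \ref{lem:geometry}$(a)$, at most $q/28+2\psi(R)$ pieces are large.

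Contract the pieces in $T'$. The resulting forest has at most $p$ isolated vertices and at most $q/2$ vertices of degree three or more. So at least $q/2-p$ vertices have degree one or two. Merging such a vertex into a neighbor does not raise the neighbor's degree in the forest. Since no merge is possible, each such vertex is large or adjacent in the forest to a large one. Thus $q/2-p\leq7(q/28+2\psi(R))$, which is the required bound.
\end{proof}

A pattern of $\cP$ is \emph{interior} if every anchor of $A_0$ within distance $\rho$ of its support lies in $\bigcup\cP$. Until Algorithm \ref{alg:main} we assume $|A_0|\geq2$.

\begin{definition}[Decomposition]
A \emph{decomposition of width $w$} is a rooted tree. Each vertex $\nu$ has a sparse family $\cP_\nu$ with at most $w$ pieces and union $R_\nu$, and a sparse refinement $\cQ_\nu$ of $\cP_\nu$ with at most $128w$ pieces. At the root, $\cP_\nu=\{A_0\}$. At a leaf, $\cQ_\nu$ consists of singletons. Any other vertex $\nu$ has at most $128$ children $\nu'$, and:

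(D1) $\cQ_\nu=\bigcup_{\nu'}\cP_{\nu'}$, and $|R_{\nu'}|\leq|R_\nu|/2$ for each child;

(D2) every interior pattern of $\cQ_\nu$ is an interior pattern of some $\cP_{\nu'}$.

\noindent An anchor $a$ is \emph{paid at $\nu$} if $\{a\}\in\cQ_\nu\setminus\cP_\nu$. Let $\mu(a)$ be the number of vertices at which $a$ is paid.
\end{definition}

Put $h=\lceil\log_2n\rceil$. A decomposition has height at most $h$ and at most $\Lambda=128^{h+1}=n^{O(1)}$ vertices. So $1\leq\mu(a)\leq\Lambda$. The algorithm will choose an option for $a$ wherever $a$ is paid. A singleton shared by several children is not paid again below, so only shared pieces with several anchors cause a loss.

\begin{lemma}\label{lem:decomp}
Given positive weights $\omega$ on $A_0$, one can compute in polynomial time a decomposition of width $O(\log n)$ with $\sum_a\omega(a)\mu(a)\leq(1+\eps)\omega(A_0)$.
\end{lemma}

\begin{proof}
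Let $C$ be the integer constant specified below, which depends only on $\Delta,b,r$. Put $s=\lceil256Ch/\eps\rceil$ and $w=56Cs$, so that $w\leq s^2$. Consider a vertex $\nu$ with family $\cP$ and union $R$. Let $\omega_\nu$ be the weight of the anchors in its non-singleton pieces. If $|R|\leq w$, make $\nu$ a leaf. Otherwise $\omega_\nu>0$, and we proceed in three steps.

\emph{Step 1: refine.} Let $T'$ consist of the edges of $T$ inside pieces of $\cP$. Give each anchor of $R$ the $\psi$-weight $s^2/|R|$. Add $s^2\omega(a)/\omega_\nu$ for each anchor $a$ in a non-singleton piece. Then $\psi(R)=2s^2$. Applying Lemma \ref{lem:merge} to the singletons of $R$ gives a sparse refinement $\cQ_0$ of $\cP$ with at most $4w+112s^2\leq116s^2$ pieces. Each of its non-singleton pieces has at most $|R|/s^2$ anchors and $\omega$-weight at most $\omega_\nu/s^2$.

\emph{Step 2: separate.} Mark one anchor in each piece of $\cP$. Let the \emph{load} of a piece of $\cQ_0$ be its fraction of $R$ plus its fraction of the marks. By the planar separator theorem \cite{Lipton}, deleting at most $\sqrt{8q}$ vertices splits a $q$-vertex planar graph into two nonadjacent parts, each with at most $2/3$ of the load. Apply this to $\Gamma_0(\cQ_0)$ recursively to depth seven. We obtain a separator of $O(s)$ pieces and $128$ pairwise nonadjacent parts, some possibly empty. The total load is two and $(2/3)^7<1/16$. So each part has at most $|R|/8$ anchors and at most $w/8$ marks.

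Let $\cZ$ consist of the pieces within distance $b(2r+2)$ of the separator in $\Gamma_0(\cQ_0)$. Degrees are at most $\Delta$, so $|\cZ|\leq Cs$ for a suitable $C$ depending only on $\Delta,b,r$. By Lemma \ref{lem:geometry}$(b)$:

$(\dagger)$ two pieces outside $\cZ$ in different parts are at distance more than $2r+2$ in $\Gamma(\cQ_0)$.

\emph{Step 3: coarsen.} For each $i$, consider the family formed by part $i$ and $\cZ$. Keep the edges of $T'$ inside its pieces and those joining two of its pieces outside $\cZ$. A component of this forest is a piece of $\cZ$, or is joined by $T'$ to such a piece, or is a whole piece of $\cP$ and contains a mark. So there are at most $7|\cZ|+w/8\leq w/4$ components. Lemma \ref{lem:merge} with zero weights gives a sparse family $\cP_i\supseteq\cZ$ with at most $w$ pieces. These are the families of the children, and we put $\cQ_\nu=\bigcup_i\cP_i$.

All merges use edges of $T'$, so $\cQ_\nu$ refines $\cP$. By $(\dagger)$, a piece of $\cP_i\setminus\cZ$ is near only pieces of $\cP_i$. The degrees of the pieces of $\cZ$ have not increased. Hence $\cQ_\nu$ is sparse. A child has at most $|R|/8+Cs(1+|R|/s^2)\leq|R|/2$ anchors, since $|R|>56Cs$. This gives (D1).

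For (D2), take the pieces of an interior pattern of $\cQ_\nu$ and all pieces near them. Any two are at distance at most $2r+2$ in $\Gamma(\cQ_\nu)$. If they all lie in one $\cP_i$, the pattern is interior there. Otherwise some path of length at most $2r+2$ joins pieces outside $\cZ$ from different parts. A shortest such path has all its inner vertices in $\cZ$. Since these were not merged, it yields a path in $\Gamma(\cQ_0)$ contradicting $(\dagger)$.

Finally, consider an anchor counted in $\omega_\nu$. If it is a singleton of $\cQ_\nu$, it is paid at $\nu$ and is counted in no $\omega_{\nu'}$. Otherwise it is counted in one child, unless it lies in a non-singleton piece of $\cZ$. Therefore
\[
\omega(\text{anchors paid at }\nu)+\sum_{\nu'}\omega_{\nu'}\leq\omega_\nu+128\,Cs\,\frac{\omega_\nu}{s^2}\leq\Big(1+\frac{\eps}{2h}\Big)\omega_\nu.
\]
At a leaf the paid weight is $\omega_\nu$. By induction, the total paid weight is at most $(1+\eps/(2h))^h\omega(A_0)\leq(1+\eps)\omega(A_0)$.
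\end{proof}

We would like to take $\omega(a)=c(X_a^*)$, but these numbers are unknown. The multiplicative weights method \cite{Arora} removes the need to know them.

\begin{lemma}\label{lem:mwu}
One can compute in polynomial time a list of decompositions of width $O(\log n)$ over which the average of $\mu(a)$ is at most $1+3\eps$ for every anchor $a$.
\end{lemma}

\begin{proof}
Let $N=\lceil\Lambda\ln n/\eps\rceil$ and $\omega_1\equiv1$. For $t=1,\ldots,N$, apply Lemma \ref{lem:decomp} to $\omega_t$, obtaining multiplicities $\mu_t$. Then set $\omega_{t+1}(a)=\omega_t(a)(1+(\mu_t(a)-1)/\Lambda)$. The total weight grows by a factor of at most $1+\eps/\Lambda$ per step. Since $1+x\geq2^x$ on $[0,1]$,
\[
2^{\sum_t(\mu_t(a)-1)/\Lambda}\leq\omega_{N+1}(a)\leq ne^{\eps N/\Lambda}\leq e^{2\eps N/\Lambda}.
\]
Thus $\sum_t(\mu_t(a)-1)\leq2\eps N/\ln2\leq3\eps N$.
\end{proof}

\subsection{Algorithm for $(k,m)$-MWCDS}\label{sub:alg}

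\begin{lemma}\label{lem:dp}
Suppose we are given an option system and a decomposition of width $O(\log n)$. Suppose also that some unknown choice of options $X_a^*$ has a weakly $k$-connected union $D^*$. Then one can find in polynomial time a weakly $k$-connected $m$-fold dominating set of weight at most $\sum_a\mu(a)c(X_a^*)$.
\end{lemma}

\begin{proof}
A \emph{state} of a family is a pair $(\Sigma,\xi)$, where $\Sigma$ is a set of its interior patterns and $\xi$ chooses an option for each singleton piece. The families of the decomposition are sparse and have $O(\log n)$ pieces. So each has $2^{O(\log n)}=n^{O(1)}$ states.

A node set $Z$ is \emph{valid} for a state $(\Sigma,\xi)$ of $\cP_\nu$ if it contains an option of every anchor in a non-singleton piece, and its union with the options in $\xi$ excludes all of $\Sigma$. Validity can be tested in polynomial time. We store at most one valid set per state, working upward from the leaves.

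To treat $(\Sigma,\xi)$, enumerate the states $(\Sigma',\xi')$ of $\cQ_\nu$ in which $\xi'$ extends $\xi$. Each restricts to a state of every child, by keeping the child's interior patterns and singletons. If all these states have stored sets, take their union and add the options that $\xi'$ chooses for the anchors paid at $\nu$. Store the lightest such union that is valid for $(\Sigma,\xi)$, if there is one.

The \emph{true state} of a family consists of all its interior patterns excluded by $D^*$ and of the options $X_a^*$. Let $\mu_\nu(a)$ count the vertices at which $a$ is paid in the subtree rooted at $\nu$. We claim that the true state of $\cP_\nu$ has a stored set of weight at most $\sum_a\mu_\nu(a)c(X_a^*)$.

Let $Z$ be the union formed from the true state of $\cQ_\nu$. This state restricts to the true states of the children. By induction, $Z$ exists and satisfies the weight bound. An anchor in a non-singleton piece of $\cP_\nu$ is either paid at $\nu$ or lies in a non-singleton piece of a child. So $Z$ contains one of its options.

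Let $D'$ be the union of $Z$ and the sets $X_a^*$ with $\{a\}\in\cP_\nu$. Then $D'$ excludes every interior pattern of $\cQ_\nu$ that $D^*$ excludes. At a leaf, this holds because $D'\supseteq D^*\cap V(U)$ for the support $U$ of such a pattern, by Lemma \ref{lem:options}$(a)$. At any other vertex, it follows from (D2) and the validity of the children's sets. A pattern of $\cQ_\nu$ supported inside an interior pattern of $\cP_\nu$ is itself interior. So by Lemma \ref{lem:transfer}, $D'$ excludes every interior pattern of $\cP_\nu$ that $D^*$ excludes. Thus $Z$ is valid, and the claim follows.

Return the lightest weakly $k$-connected set stored at the root. The set stored for the true state qualifies, which gives the weight bound. The returned set is $m$-fold dominating by Lemma \ref{lem:options}$(b)$.
\end{proof}

\begin{algorithm}[ht]
\caption{Approximation scheme for $(k,m)$-MWCDS with $m\geq k$}\label{alg:main}
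Input: A $k$-connected unit disk graph $G$ with coordinates and weights $c$.

Output: A $(k,m)$-CDS of $G$.
\begin{algorithmic}[1]
\State Compute the lists $\mathcal L_Q$ of Lemma \ref{lem:lists}.
\State If $V$ has Euclidean diameter at most four, try all unions of one member of each list, and return the lightest that is a $(k,m)$-CDS.
\State Compute $A$, $T^+$, the option systems of Lemma \ref{lem:options}, and the decompositions of Lemma \ref{lem:mwu}.
\State Run the procedure of Lemma \ref{lem:dp} for each option system and each decomposition. Let $D$ be the lightest set obtained.
\State Return the extension of $D$ given by Lemma \ref{lem:repair}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:main}
For fixed $m\geq k\geq1$ and $\eps\in(0,1)$, Algorithm \ref{alg:main} runs in polynomial time and has performance ratio $1+32\eps$. Hence $(k,m)$-MWCDS in unit disk graphs has a PTAS.
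\end{theorem}

\begin{proof}
The constants were chosen in the order $\kappa,\beta,M,L,r,\rho,\sigma,b,\Delta,C$, each depending only on $k,m,\eps$ and earlier ones. So every step takes polynomial time.

If $V$ has diameter at most four, there are constantly many nonempty cells, and Line 2 finds a solution no heavier than $D^\circ$. Otherwise $|A_0|\geq2$, since a cluster has diameter at most four. Moreover, every $m$-fold dominating set has more than $k$ nodes. Indeed, a smaller one would be a proper subset of $V$ completely joined to its complement, and $V$ would have diameter at most two.

Take the options $X_a^*$ of Lemma \ref{lem:options}. By Lemma \ref{lem:mwu}, some decomposition satisfies $\sum_a\mu(a)c(X_a^*)\leq(1+3\eps)\sum_ac(X_a^*)$. By Lemmas \ref{lem:dp} and \ref{lem:repair}, the output is a $(k,m)$-CDS of weight at most
\[
\big((1+3\eps)(1+\eps)^3+\eps\big)\opt\leq(1+32\eps)\opt.\qedhere
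\]
\end{proof}

The \emph{node-weighted $k$-connected Steiner network problem} asks for a lightest set of nodes whose union with a given terminal set is $k$-connected.

\begin{corollary}
For fixed $k$, this problem has a PTAS in unit disk graphs when the terminal set is $k$-fold dominating.
\end{corollary}

\begin{proof}
Give the terminals weight zero and apply Theorem \ref{th:main} with $m=k$. Every feasible network is a $(k,k)$-CDS. Conversely, adding the terminals to a $(k,k)$-CDS gives a feasible network of the same weight.
\end{proof}

\section{Inapproximability for $m\leq k-5$}\label{sec:hard}

When $m<k$, adding a node to a backbone can force further nodes to be added. Such chains of forced nodes can cross without disturbing each other, which lets us encode set cover.

\begin{theorem}\label{th:hard}
Fix $k\geq17$ and $1\leq m\leq k-5$. Unless $\mathrm P=\mathrm{NP}$, the $(k,m)$-MWCDS problem in unit disk graphs has no constant approximation, even when coordinates are given and all weights are $0$ or $1$.
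\end{theorem}

\begin{proof}
Take a set cover instance with elements $1,\ldots,p$ and sets $S_1,\ldots,S_q$. We place several nodes at the same point; they can be separated as in Section \ref{sec:ptas}. Below, $x$ and $y$ are integers.

\emph{Sites.} Element $i$ has a \emph{row} of sites $(x+\frac12,10i)$, $0\leq x\leq10q+5$. Set $S_j$ has a \emph{column} of sites $(10j,y)$, $0\leq y\leq10p+10$. Each site carries four nodes, with the following exceptions. Around each crossing $(10j,10i)$ the numbers are
\[
\begin{array}{c|ccccc}
\text{offset}&(-\frac32,0)&(-\frac12,0)&(\frac12,0)&(0,-1)&(0,0)\\ \hline
\text{nodes}&3&1&2&1&2\text{ if }i\in S_j,\ 1\text{ otherwise.}
\end{array}
\]
The sites $(10j,1)$ and $(10j,10p+9)$ carry five nodes. The site $(10j,10p+5)$ carries a single node $v_j$ of weight one. All other nodes of the graph have weight zero. We also put one \emph{guard} node at $(\frac12,10i+1)$ for each $i$.

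\emph{Lattice.} Put $t=\lfloor(k-5)/2\rfloor$, so that $3t\geq k$. The lattice points are $(x+\frac14,y)$ for $-5\leq x\leq10q+10$ and $-5\leq y\leq10p+15$. Such a point carries $t$ nodes for even $x$ and $k-5-t$ nodes for odd $x$, with three exceptions. Boundary points carry $k$ nodes. Each point $(\frac14,10i)$ carries one extra node. The \emph{special} points $(\frac14,10i+1)$ and $(\frac54,10i+1)$ carry $m-1$ and $0$ nodes, respectively.

Each site is within distance one of exactly two lattice points. They carry $k-5$ nodes in total, or $k-4$ for the first site of a row. Two sites are adjacent if they are consecutive in a row or column, or if one is a crossing and the other is a row site next to it. A guard has $m-1$ lattice neighbors and four neighbors at the first site of its row.

\emph{From a $(k,m)$-CDS $D$ to a cover.} Call a site \emph{active} if it has a node of $D$. An active site needs at least $k$ nodes of $D$ at other points within distance one, since these separate it from the rest of $D$. So its adjacent sites must contain at least five nodes of $D$, or four for the first site of a row.

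A guard has degree less than $k$, so it is not in $D$. To dominate it, the first site of its row must be active, and hence so is the second. Follow row $i$ to the end of its initial run of active sites. The last site of the run gets at most four nodes from its left, so it is adjacent to an active crossing $(10j,10i)$. It is not to the right of the crossing, where it would get at most $1+2$ nodes. So it is to the left, and it needs $3+2$ nodes. This forces $i\in S_j$.

A column site at a height between $10$ and $10p+4$ has at most four nodes at its adjacent sites other than the one above. So activity propagates upward from the crossing, and $v_j\in D$. Thus the sets $S_j$ with $v_j\in D$ form a cover of size $c(D)$.

\emph{From a cover to a $(k,m)$-CDS.} Let $D$ contain all lattice nodes and all nodes in the columns of the cover. In row $i$, take all sites to the left of the first chosen column whose set contains $i$. Then $c(D)$ is the size of the cover, and $D$ is $m$-fold dominating because $m\leq k-5$. By the table, each active site has at least $k$ nodes of $D$ at adjacent sites and lattice points.

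Delete a set $S$ of fewer than $k$ nodes. As $3t\geq k$, this empties at most two non-special lattice points, and no boundary point. The special points form adjacent pairs, far from each other and from the boundary. Removing them and two further inner points leaves the grid connected. A special point has three non-special neighbors. So all surviving lattice nodes lie in one component of $G[D\setminus S]$.

Suppose that there is another component. All lattice points adjacent to it are emptied, so its sites share the same two lattice neighbors. It therefore lies in a single site, or it meets exactly a crossing and the row site to its left. In the first case, $S$ contains all nodes of $D$ adjacent to that site, and there are at least $k$. In the second, $S$ contains $k-5$ lattice nodes and the $1+4$ nodes just below and above the crossing. Both cases contradict $|S|<k$, so $D$ is $k$-connected.

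The reduction preserves solution values. Set cover has no constant approximation unless $\mathrm P=\mathrm{NP}$ \cite{Dinur}, and the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:end}

We have shown that $(k,m)$-MWCDS in unit disk graphs has a PTAS for all fixed $m\geq k$, the whole range in which a constant ratio was obtained in \cite{Shi,Fukunaga}. For $k\geq17$ and $m\leq k-5$, no constant ratio is possible unless $\mathrm P=\mathrm{NP}$. The main step of the scheme is to enforce only cuts that break a light tree in few places. This makes $k$-connectivity a local condition on every contraction of the tree.

Three questions remain. The first is the approximability for $k-4\leq m<k$, and for $m<k$ when $k$ is small. The second concerns the running time: its exponent grows very quickly with $k$, $m$ and $1/\eps$, and we do not know whether a PTAS exists when $k$ and $m$ are part of the input. The third is whether the scheme can work without coordinates, as the connecting step of \cite{Shi} does.

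\end{document}
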